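# Sharp limits for estimating the reporting probability and the reproductive number from underreported surveillance counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surveillance systems record an unknown fraction of all infections, and it is disputed whether this fraction can be learned from the recorded counts. We answer the question for stationary endemic-epidemic models with unknown overdispersion and a nonparametric serial interval distribution. Moments of order at most three identify the reporting probability and the effective reproductive number. For a series of length $T$ with mean $\mu$ and variance $\sigma^2$, the minimax error is of order $\min(1,\sigma/\sqrt T)$ for the former and $\sqrt{(\log T)/T}+(\mu/\sigma^2)\min(1,\sigma/\sqrt T)$ for the latter. Underreporting can thus be quantified exactly when the series is long compared with its variance, so higher counts make the task harder. The same threshold governs marginal moment matching, which we prove has total variation error $O(\sqrt T/\sigma)$. For counts from interacting strata, we show that transmission can be estimated at a nearly parametric rate at every level of incidence.

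## 1 Introduction

Only part of the infections in a population reach a notification system. The reporting probability determines the true burden of disease, and a wrong value also distorts estimates of transmissibility. Serological and community surveys can supply it, but they are costly and often unavailable. It therefore matters how much the surveillance counts reveal on their own.

The literature gives conflicting answers. Li et al. (2023) argue that undercounting cannot be estimated without auxiliary information. Bracher and Held (2021) study the endemic-epidemic (EE) model of Held et al. (2005) with negative binomial counts and a geometric serial interval. They show that every underreported process shares its first two moments with a fully reported one, and they base an approximate likelihood on this. From this and from simulations, they conclude that the reporting probability generally has to be supplied externally.

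Slater and Bebeziqi (2025), in contrast, note that two moments identify it in a first-order Poisson autoregression. They estimate it after removing the overdispersion and feedback parameters; see also Fingold and Slater (2026). Wilting and Priesemann (2018) recover the branching ratio of a subsampled first-order process from its autocorrelations. To our knowledge, no earlier work determines the attainable accuracy when the dispersion and the serial interval are unknown, or bounds the error of moment matching.

Our main result gives the minimax rates for the reporting probability and the reproductive number, uniformly in the length, level and dispersion of the series. It reconciles the positions above. The reporting probability is identified, but the information on it is only of order $1/\sigma^2$ per observation.

Using third moments to resolve measurement error goes back to Geary (1942); see also Reiersøl (1950). Here the error depends on the signal and the regression has infinitely many lags, and we obtain global identification from a sign argument. For the lower bounds we differentiate along the thinning semigroup, a device known from Poisson approximation (Harremoës et al., 2010). We show that moment matching cancels the two leading terms of the resulting score, which avoids any analysis of the intractable likelihood.

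Section 2 sets out the model and its moments. Section 3 states the results and Section 4 discusses their scope. Proofs are in the appendices.

## 2 Methodology

### 2.1 Model definition

Let $\{X_t\}_{t\in\mathbb Z}$ be a stationary process of true counts with finite variance, and let $Y_t$ be the reported counts. The underreported EE model is

$$X_t\mid \mathbf X_{<t}\sim\mathrm{NegBin}(\lambda_t,\psi),\tag{1}$$

$$\lambda_t=E(X_t\mid\mathbf X_{<t})=\nu+\sum_{s\ge1}\phi_sX_{t-s},\tag{2}$$

$$Y_t\mid \mathbf X\ \overset{\text{ind}}{\sim}\ \mathrm{Bin}(X_t,\pi).\tag{3}$$

Here $\nu>0$, $\phi_s\ge0$, $\psi\ge0$ and $0<\pi\le1$. We write $v_t=\mathrm{Var}(X_t\mid\mathbf X_{<t})$, which equals $\lambda_t+\psi\lambda_t^2$ under (1). The data are $Y_1,\dots,Y_T$.

The effective reproductive number is $R=\sum_s\phi_s$, assumed to lie in $(0,1)$, and $\phi_s/R$ is the serial interval distribution. Bracher and Held (2021) treat the *geometric model* $\phi_s=\phi\kappa^{s-1}$, for which we put $\xi=\phi+\kappa$. It satisfies $R\le\xi$ and $\phi_s\le\xi^s$.

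Throughout, $c\in(0,1)$ is fixed. The positive constants $C$ and $c'$ depend only on $c$ and may change from line to line.

### 2.2 Marginal moments of the underreported process

Let $\mu$, $\sigma^2$ and $\gamma(\cdot)$ be the mean, variance and autocovariance function of $\{Y_t\}$. Define

$$A(z)=\sum_{s\ge0}A_sz^s=1-\sum_{s\ge1}\phi_sz^s,\qquad \frac1{A(z)}=\sum_{j\ge0}h_jz^j,\qquad H=\sum_{j\ge1}h_j^2 .$$

Then $h_j\ge0$ and $\sum_jh_j=1/(1-R)$. Put $\varepsilon_t=\pi(X_t-\lambda_t)$, $D=E\varepsilon_t^2$ and $\zeta_t=Y_t-\pi X_t$. Equations (2) and (3) give

$$y_t:=Y_t-\mu=\sum_{j\ge0}h_j\varepsilon_{t-j}+\zeta_t,\tag{4}$$

$$f(z):=\sum_k\gamma(k)z^k=\frac{D}{|A(z)|^2}+(1-\pi)\mu,\qquad |z|=1.\tag{5}$$

In particular, $\gamma\ge0$ and $\sigma^2=D(1+H)+(1-\pi)\mu$. Under (1) we also have

$$D=\pi\mu+\psi(\mu^2+HD).\tag{6}$$

### 2.3 Second-order equivalent models

For a geometric model and any larger reporting probability, Bracher and Held (2021, Section 2.4) construct a geometric model with non-negative parameters and the same $\mu$, $\gamma$ and $\xi$. We denote this family by $\{P_\pi\}$. Its parameters are smooth in $\pi$, since they come from the factorisation $D|1-\kappa z|^2=|1-\xi z|^2\{f(z)-(1-\pi)\mu\}$.

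We need their derivatives. Let $Q_j=\sum_{s\ge0}A_{j+s}A_s$ and $q=\sum_s\phi_s^2$. By (5), $\partial_\pi\log(D/|A|^2)=\mu|A|^2/D$. Comparing Fourier coefficients gives

$$\partial_\pi D=\mu(1+q),\qquad -\frac{\partial_\pi A(z)}{A(z)}=\frac\mu D\sum_{j\ge1}Q_jz^j.\tag{7}$$

Since $\sigma^2$ is fixed, $\partial_\pi(HD)=-\mu q$, and (6) yields

$$\partial_\pi\psi=\frac{\mu q(1+\psi)}{\mu^2+HD}.\tag{8}$$

Evaluating (7) at $z=1$, and reading off its coefficient of $z$, we obtain

$$\partial_\pi R=-\frac{\mu(1-R)}{2D}\{1+q-(1-R)^2\},\qquad \partial_\pi\kappa=-\partial_\pi\phi=\frac{\mu\phi(1-\kappa\xi)}{D(1-\kappa^2)}.\tag{9}$$

## 3 Inference

### 3.1 Identification without external information

The first result does not use the negative binomial assumption. We require overdispersion, and that past incidence raises the conditional variance at least in proportion to the conditional mean:

$$\mathrm{Var}X_0>EX_0,\qquad\liminf_{L\to\infty}\sum_{k=1}^L\left\{\frac{\mathrm{Cov}(v_0,X_{-k})}{Ev_0}-\frac{\mathrm{Cov}(\lambda_0,X_{-k})}{E\lambda_0}\right\}\ge0.\tag{10}$$

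**Theorem 1.** *Consider all stationary count processes with finite third moments that satisfy (2), (3) and $0<R<1$.*

*(a) Among those satisfying (10), the joint moments of $\{Y_t\}$ of order at most three determine $\pi$, $\nu$ and every $\phi_s$.*

*(b) Condition (10) holds if $v_t=a\lambda_t+\psi\lambda_t^2$ with $a\ge1$, $\psi\ge0$, and $E(X_t-\lambda_t)^3\ge0$. In particular, it holds under (1).*

### 3.2 Accuracy of marginal moment matching

Let $\mathrm{TV}_T$ denote the total variation distance between two laws of $(Y_1,\dots,Y_T)$.

**Theorem 2.** *Let $P_\pi$ and $P_{\pi'}$, with $\pi<\pi'$, be second-order equivalent geometric models. Suppose that $\xi\le1-c$, $\sigma^2\le\mu^2/c$ and $(1-\xi)\mu\ge2$. Then, for every $T\ge1$,*

$$\mathrm{TV}_T(P_\pi,P_{\pi'})\le C\,(\sqrt{\pi'}-\sqrt\pi)\,\frac{\sqrt T}{\sigma}.\tag{11}$$

No moment beyond the second is needed, and $\pi$ may be arbitrarily small. Take $\pi'=1$ and let $T/\sigma^2\to0$. Then no test can distinguish the underreported process from its fully reported counterpart. Moreover, the difference between their log-likelihoods for the whole series tends to zero in probability.

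### 3.3 Optimal rates of estimation

Let $\mathcal M$ be the class of all models (1)–(3), with any $\pi\in(0,1]$, such that:

- **(M1)** $R\le1-c$, and $\phi_s\le e^{-cs}/c$ for all $s$.
- **(M2)** $\phi_1\ge c$, and $\phi_{j+1}\ge c$ for some $j$ at which $\phi_j$ is largest.
- **(M3)** $\mu\ge1$, $(1+c)\mu\le\sigma^2\le\mu^2/c$ and $E|y_t|^7\le\sigma^7/c$.

For suitable $c$, (M1) and (M2) cover geometric serial intervals with $\kappa>0$ and discretised gamma distributions. No parametric form is imposed.

We estimate by matching three moments. Put $M(a,b)=E(y_0y_ay_b)$. For a scale $\omega>0$, define a distance between two collections $(\mu,\gamma,M)$ by

$$\Delta_\omega=\frac{|\mu-\mu'|}{\omega}+\sum_{a\in\mathbb Z}\frac{|\gamma(a)-\gamma'(a)|}{\omega^2(1+|a|)^4}+\sum_{a,b\in\mathbb Z}\frac{|M(a,b)-M'(a,b)|}{\omega^3(1+|a|+|b|)^4}.$$

Sample moments are centred at $\bar Y$, summed over the available times and divided by $T$. With $\omega^2=\hat\gamma(0)$, choose a model $\hat P\in\mathcal M$ whose distance from the sample moments is within $1/T$ of the infimum. Searching a countable dense set makes this choice measurable.

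Let $\hat\pi$ and $\hat D$ be the values belonging to $\hat P$. Following (5), define $\hat R\in[0,1)$ by

$$(1-\hat R)^{-2}=\max\left\{1,\frac{\hat f-(1-\hat\pi)\bar Y}{\hat D}\right\},\qquad \hat f=\sum_{|k|\le \ell}\hat\gamma(k),$$

where $\ell$ is a sufficiently large multiple of $\log T$, depending only on $c$. If $\hat\gamma(0)=0$, set both estimates to $1/2$. Finally, let

$$\rho_\pi(\sigma)=\min\Big(1,\frac\sigma{\sqrt T}\Big),\qquad \rho_R(\mu,\sigma)=\sqrt{\frac{\log T}T}+\frac{\mu}{\sigma^2}\,\rho_\pi(\sigma).\tag{12}$$

**Theorem 3.** *Let $T\ge2$.*

*(a) For every model in $\mathcal M$,*
$$E|\hat\pi-\pi|\le C\rho_\pi(\sigma),\qquad E|\hat R-R|\le C\rho_R(\mu,\sigma).$$

*(b) Let $c$ be below a sufficiently small absolute constant. Let $\mu_*\ge3$ and $2\mu_*\le\sigma_*^2\le\mu_*^2$. Then all estimators $\tilde\pi$ and $\tilde R$ satisfy*
$$\sup E|\tilde\pi-\pi|\ge c'\rho_\pi(\sigma_*),\qquad \sup E|\tilde R-R|\ge c'\rho_R(\mu_*,\sigma_*),$$
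*where the suprema are over models in $\mathcal M$ with $\mu=\mu_*$ and $\sigma_*\le\sigma\le2\sigma_*$. The first bound already holds for geometric models.*

Thus $\pi$ can be estimated uniformly consistently if and only if $T/\sigma^2\to\infty$. Knowing that the serial interval is geometric does not improve the rate.

The threshold in Theorem 2 is also sharp. If both models lie in $\mathcal M$, the test based on $\hat\pi$ shows that
$$\mathrm{TV}_T(P_\pi,P_{\pi'})\ge1-\frac{C\sigma}{(\pi'-\pi)\sqrt T}.$$

The two ends of the dispersion range behave differently:

| Regime | Length needed for $\pi$ | Length needed for $R$ |
|---|---|---|
| Nearly Poisson, $\sigma^2\asymp\mu$ | $T\gg\mu$ | $T\gg\mu$ |
| Fixed $\psi>0$, $\sigma^2\asymp\mu^2$ | $T\gg\mu^2$ | $T\gg1$ |

### 3.4 Extension to stratified counts

Bracher and Held (2021) leave the multivariate case open. Consider $N\ge2$ strata whose counts, given the past, are independent $\mathrm{NegBin}(\lambda_{it},\psi_i)$ variables. Let $\boldsymbol\lambda_t=\boldsymbol\nu+\sum_s\Phi_s\mathbf X_{t-s}$ with non-negative matrices $\Phi_s$. All strata are thinned with the same unknown $\pi$, and no other parameter is shared.

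The next-generation matrix is $\mathbf R=\sum_s\Phi_s$. Write $|\cdot|$ for the maximum absolute row sum of a matrix. Let $\mu$ and $\sigma^2$ be the largest mean and variance of the reported series, and let $D_i=\pi^2E(X_{it}-\lambda_{it})^2$.

**Theorem 4.** *Consider the stationary models such that*

- *$\sum_s|\Phi_s|\le1-c$ and $|\Phi_s|\le e^{-cs}/c$;*
- *$(\Phi_1)_{11}\ge c$ and $(\Phi_1)_{21}\ge c$;*
- *$\mu\ge1$, $\mu_1\ge c\mu$, and $D_i\ge c\sigma^2$ and $E|Y_{it}-\mu_i|^7\le\sigma^7/c$ for all $i$.*

*There are estimators, based on the first two moments only, with*
$$E|\hat\pi-\pi|\le\frac{C\sigma^2}{\mu\sqrt T},\qquad E|\hat{\mathbf R}-\mathbf R|\le\frac{C(\log T)^5}{\sqrt T}$$
*for $T\ge2$, where $C$ may also depend on $N$. Second-order equivalent models in this class have the same $\pi$.*

Moment matching therefore does not extend to this class, and this helps inference. An unreported case that infects two strata makes their prediction errors correlated, which conditionally independent overdispersion cannot imitate. For nearly Poisson counts, the requirement $T\gg\mu$ disappears.

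## 4 Discussion

External information on reporting is unnecessary in principle, but a single series of large counts will rarely be long enough to replace it. For weekly counts with standard deviation 100, the time scale $\sigma^2$ is about two centuries. This is only an order of magnitude, as we have not evaluated the constants. Within the model, small or stratified populations are more informative about reporting than large aggregates.

The theorems concern time-constant parameters, $R<1$ and independent reporting of cases. Seasonality and reporting delays are not covered. Theorem 2 and the lower bounds carry over to temporally aggregated counts, which are functions of the series, but we do not claim this for the upper bounds. Theorem 4 relies on conditional independence between strata, which shared environmental shocks would violate, and its rates are not claimed to be optimal.

## Appendix A: Dependence and sampling error

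Write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Under (M1), $\sum_s\phi_se^{c's}\le1-c/2$ for some $c'$. Hence $h_j\le Ce^{-c'j}$ and $\gamma(k)\le C\sigma^2e^{-c'|k|}$.

We generate (1)–(3) from independent inputs $(Z_t,\mathcal N_t)$. Here $Z_t$ is gamma with mean 1 and variance $\psi$, and $\mathcal N_t$ is a unit-rate Poisson process with Bernoulli($\pi$) marks. Set $X_t=\mathcal N_t(\lambda_tZ_t)$, and let $Y_t$ count the marked points among these.

Two solutions that use the same input at time $t$ satisfy
$$E|X_t-X_t^*|=E|\lambda_t-\lambda_t^*|\le\sum_s\phi_sE|X_{t-s}-X^*_{t-s}|.$$
The stationary process is therefore the increasing limit of solutions started from zero. Any solution started at time $-n$ from values with bounded means agrees with it on $\{1,\dots,T\}$ with probability tending to one. If the input at time $u$ is replaced by an independent copy, then

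$$E|Y_t-Y_t^*|=\pi E|X_t-X_t^*|\le2\sigma h_{t-u},\qquad t\ge u.\tag{13}$$

**Lemma 1.** *For $P\in\mathcal M$, let $\hat\Delta$ be the distance $\Delta_\sigma$ between the sample and true moments. Then*

$$E\hat\Delta\le C/\sqrt T,\qquad E|\hat f-f(1)|\le C\sigma^2\sqrt{(\log T)/T}.\tag{14}$$

*Proof.* Interpolating between (13) and the seventh moment gives $\|Y_t-Y_t^*\|_6\le C\sigma e^{-c'(t-u)}$. Consider a product of $k\le3$ centred counts at fixed lags. By Hölder's inequality, the $L^2$ changes caused by replacing each input in turn sum to at most $C\sigma^k$. The Efron–Stein inequality then bounds the variance of a sum of at most $T$ shifts of this product by $CT\sigma^{2k}$, whatever the lags.

Missing end terms cause a bias of at most $C(|a|+|b|)\sigma^k/T$. Centring at $\bar Y$ changes a sample moment by $O(\sigma^k/\sqrt T)$ in $L^1$. Summing with the weights proves the first bound.

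Since $\pi X_t-\mu=E(y_t\mid\mathbf X)$, we have $\|\varepsilon_t\|_7+\|\zeta_t\|_7\le C\sigma$. By (4) and Burkholder's inequality, a sum of at most $2\ell+1$ consecutive $y_t$ has $L^4$ norm at most $C\sigma\sqrt\ell$. Replacing one input changes $\sum_{|t-s|\le\ell}y_ty_s$ by
$$\sum_t(y_t-y_t^*)\sum_{s:|s-t|\le\ell}(y_s+y_s^*).$$
By Efron–Stein, this quadratic form has variance at most $CT\ell\sigma^4$. Centring, end terms and truncation contribute $O\{\sigma^2(\ell/T+e^{-c'\ell})\}$ to the error of $\hat f$. ∎

## Appendix B: Identification and upper bounds

### B.1 Identities linking two models

Let $P$ and $P'$ satisfy (2) and (3) with finite third moments. Primes mark quantities belonging to $P'$, and counts are centred at the mean of the model in use. Put $\delta=\pi'-\pi$ and $A'(z)/A(z)=\sum_jr_jz^j$. Fix $L\ge1$ and define

$$G=\sum_{k=1}^Ly_{-k},\qquad S=E(\varepsilon_0^2G),\qquad \bar\gamma(i)=\gamma(i)-\mu1_{i=0},\qquad K_s=\sum_{k=1}^L\bar\gamma(k-s),$$

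$$B_j=\sum_{s\ge0}A'_{j+s}A_s,\qquad \tilde B_j=\sum_{s\ge0}A'_{j+s}A_sK_s.$$

**Lemma 2.** *If the reported moments of $P$ and $P'$ agree up to order three, then for all $j\ge0$,*

$$Dr_j+\delta\mu B_j=D'1_{j=0},\tag{15}$$

$$Sr_j+\delta\tilde B_j=S'1_{j=0}.\tag{16}$$

*If instead $P,P'\in\mathcal M$ are at distance $\Delta=\Delta_\sigma$, these hold with errors $O(\sigma^2\Delta)$ and $O(\sigma^3\Delta)$. The constants depend only on $c$, $j$ and $L$.*

*Proof.* Let $\mathbf e_t$ be the $t$th unit vector. The binomial distribution satisfies
$$E\{\zeta_tF(\mathbf Y)\}=(1-\pi)E[Y_t\{F(\mathbf Y)-F(\mathbf Y-\mathbf e_t)\}].$$
For linear forms $F_1=\sum a_uy_u$ and $F_2=\sum b_uy_u$ with summable coefficients, this gives
$$E(\zeta_tF_1)=(1-\pi)\mu a_t,\qquad E(\zeta_tF_1F_2)=(1-\pi)\{a_tE(y_tF_2)+b_tE(y_tF_1)-\mu a_tb_t\}.$$

Consider $\eta=\sum_sA_sy_{-s}$ and $\eta'=\sum_sA'_sy_{j-s}$. Under $P$ we have $\eta=\varepsilon_0+\sum_sA_s\zeta_{-s}$. In the expansion of $\eta'$ by (4), the coefficient of $\varepsilon_0$ is $r_j$. All its other terms are orthogonal to both $\varepsilon_0$ and $\varepsilon_0G$, by the martingale property and conditional independence of the thinning. Hence

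$$\begin{aligned}E(\eta\eta')&=Dr_j+(1-\pi)\mu B_j,\qquad E(\eta y_{-s})=(1-\pi)\mu A_s\quad(s\ge1),\\ E(\eta\eta'G)&=Sr_j+(1-\pi)\Big\{\tilde B_j+\sum_{s=1}^LA_sE(\eta'y_{-s})\Big\}.\end{aligned}$$

Under $P'$ we have $\eta'=\varepsilon_j+\sum_sA'_s\zeta_{j-s}$, and in the same way

$$\begin{aligned}E'(\eta\eta')&=D'1_{j=0}+(1-\pi')\mu'B_j,\qquad E'(\eta'y_{-s})=(1-\pi')\mu'A'_{j+s}\quad(s\ge1),\\ E'(\eta\eta'G)&=S'1_{j=0}+(1-\pi')\Big\{\sum_{s\ge0}A'_{j+s}A_sK_s'+\sum_{s=1}^LA'_{j+s}E'(\eta y_{-s})\Big\}.\end{aligned}$$

If the moments agree, the two sums over $1\le s\le L$ both contribute $(1-\pi)(1-\pi')\mu\sum_{s=1}^LA_sA'_{j+s}$. Subtraction gives (15) and (16).

In $\mathcal M$, each expectation above is a linear combination of moments with exponentially decreasing coefficients, while the weights in $\Delta$ are polynomial. Exchanging $E$ and $E'$ in an expression of order $k$ therefore costs $O(\sigma^k\Delta)$. Since $\sigma\ge1$, the error bounds follow. ∎

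Put $e_L=\mu S/D-K_0$. Condition (10) says exactly that $\bar\gamma(0)>0$ and $\liminf e_L\ge0$. For $j\ge1$, eliminating $r_j$ from (15) and (16) gives

$$\delta\Big\{-B_je_L+\sum_{s\ge1}\phi'_{j+s}\phi_s(K_s-K_0)\Big\}=0.\tag{17}$$

We choose $j$ to maximise $\phi'_j$. Then
$$-B_j=\phi'_j-\sum_{s\ge1}\phi'_{j+s}\phi_s\in[(1-R)\phi_j',1].$$
Moreover,

$$K_s-K_0=\sum_{i=0}^{s-1}\bar\gamma(i)-\sum_{i=L-s+1}^L\bar\gamma(i).\tag{18}$$

Under (10), both terms in the braces of (17) are thus asymptotically non-negative as $L\to\infty$.

### B.2 Proof of Theorem 1

(a) Suppose that the moments agree and $\delta>0$. As $L\to\infty$, (18) converges boundedly to a limit of at least $\bar\gamma(0)>0$. By (17), $e_L$ converges to a non-positive limit, which is zero by (10). Exchanging the models shows that $e'_L\to0$ too.

Equations (15) and (16) with $j=0$ give
$$D'e'_L-De_L=\delta\mu\sum_{s\ge1}\phi'_s\phi_s(K_s-K_0).$$
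Letting $L\to\infty$ yields $\sum_s\phi_s'\phi_s=0$. Hence $D'=D+\delta\mu$ by (15).

On the other hand, (5) gives $D'/|A'|^2=D/|A|^2+\delta\mu$. Neither $A$ nor $A'$ vanishes on the closed unit disc, so $\log|A|$ and $\log|A'|$ average to zero over the circle. The function $x\mapsto\log(e^x+\delta\mu)$ is strictly convex. Jensen's inequality therefore gives $D'>D+\delta\mu$ unless $|A|\equiv1$. The latter is impossible, because $|A|^2$ has average $1+q>1$.

This contradiction, and symmetry, show that $\delta=0$. Then (15) gives $A'=A$, and $\nu=(1-R)\mu/\pi$ is determined as well.

(b) Overdispersion follows from $\mathrm{Var}X_0=(1+H)Ev_0$.

We next show that all third joint moments of $\{\varepsilon_t\}$ are non-negative. They vanish unless the latest time is repeated, and $E\varepsilon_0^3\ge0$ by assumption. By successive conditioning, $E(\varepsilon_0^2\mid X_u,u\le-k)$ is a quadratic polynomial with non-negative coefficients. It is increasing in $X_{-k}$, so $E(\varepsilon_0^2\varepsilon_{-k})\ge0$.

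Let $V(k)=E(\varepsilon_0^2y_{-k})$ for $k\ge1$. Expand $\pi\lambda_0-\mu=\sum_{j\ge1}h_j\varepsilon_{-j}$ and drop non-negative terms to get
$$\begin{aligned}V(k)&=(a\pi+2\psi\mu)\gamma(k)+\psi E\{(\pi\lambda_0-\mu)^2y_{-k}\}\\&\ge(a\pi+\psi\mu)\gamma(k)+\psi\sum_{j=1}^{k-1}h_j^2V(k-j).\end{aligned}$$

Also $D(1-\psi H)=a\pi\mu+\psi\mu^2>0$. Let $(w_n)$ be the probability distribution with generating function $(1-\psi H)/(1-\psi\sum_{j\ge1}h_j^2z^j)$. Put $\Gamma_l=\sum_{k=1}^l\gamma(k)$, with $\Gamma_l=0$ for $l\le0$. Iterating the inequality and summing over $k\le L$ gives

$$e_L\ge\sum_{n\ge0}w_n\Gamma_{L-n}-\Gamma_L.\tag{19}$$

The right side tends to zero, which proves (10). ∎

### B.3 Proof of Theorem 3(a)

In $\mathcal M$ we have $D\ge(1-R)^2(\sigma^2-\mu)\ge c'\sigma^2$. By (6) and (M3), $\psi\le C$ and $1-\psi H\ge c'$. Hence $(w_n)$ has bounded mean, and (19) gives $e_L\ge-C\sigma^2/L$.

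Take $P,P'\in\mathcal M$, and let $j$ be the index in (M2) for $P'$. It is bounded, because $c\le\phi_j'\le e^{-cj}/c$. By (18), the braces in (17) are at least
$$c^2(\sigma^2-\mu)-C\sigma^2/L-\sum_{s\ge1}\phi_s\sum_{i>L-s}\bar\gamma(i).$$
For a sufficiently large $L$ depending only on $c$, this exceeds $c'\sigma^2$. Since $|S|\le CL\sigma^3$, Lemma 2 shows that (17) holds with error $O(\sigma^3\Delta)$. Together with (15) for $j=0$, this gives

$$|\pi'-\pi|\le C\sigma\Delta,\qquad |D'-D|\le C(\mu|\pi'-\pi|+\sigma^2\Delta).\tag{20}$$

We may assume that $T$ exceeds a constant. By (14), $\hat\Delta$ is below a small fixed constant outside an event of probability $O(T^{-1/2})$. That event contributes $O(T^{-1/2})$ to both risks.

On its complement, $\hat\gamma(0)\asymp\sigma^2$. The triangle inequality then gives $\Delta_\sigma(\hat P,P)\le C(\hat\Delta+1/T)$, so the variance of $\hat P$ and $\hat D$ are both of order $\sigma^2$. The bound for $\hat\pi$ follows from (14), (20) and $|\hat\pi-\pi|\le1$.

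Finally, $(1-R)^{-2}=\{f(1)-(1-\pi)\mu\}/D$, and $x\mapsto x^{-1/2}$ is Lipschitz on $[1,\infty)$. On the same event, therefore,
$$|\hat R-R|\le C\left\{\frac{|\hat f-f(1)|}{\sigma^2}+\frac{\mu}{\sigma^2}|\hat\pi-\pi|+\hat\Delta+\frac1T\right\}.$$
Taking expectations completes the proof. ∎

### B.4 Proof of Theorem 4

Use the minimum distance estimator over the stated class, with vector means and matrix autocovariances in $\Delta$ and no third moments. Take $\omega^2$ to be the largest sample variance. The coupling (13) holds entrywise with matrices $h_j$, so $E\hat\Delta\le C/\sqrt T$ as before.

Let $A(z)=I-\sum_s\Phi_sz^s$, $\sum_j r_jz^j=A'(z)A(z)^{-1}$ and $D=\mathrm{diag}(D_i)$. Computing the expectation of $\eta'\eta^\top$ under both models, as in Lemma 2, gives
$$r_jD+\delta\sum_{s\ge0}A'_{j+s}\,\mathrm{diag}(\mu_i)\,A_s^\top=D'1_{j=0}+O\{(1+j)^4\sigma^2\Delta\}.$$

For $j=0$, the matrices $r_0D=D$ and $D'$ are diagonal. The $(1,2)$ entry of the sum is
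$$\sum_{s\ge1}\sum_k(\Phi'_s)_{1k}\,\mu_k\,(\Phi_s)_{2k}\ge c^3\mu.$$
Thus $|\delta|\le C\sigma^2\Delta/\mu$. In particular, $\Delta=0$ implies $\delta=0$.

For $j\ge1$ it follows that $|r_j|\le C(1+j)^4\Delta$, and we always have $|r_j|\le Ce^{-c'j}$. Since $\sum_{j\ge1}r_j=(\mathbf R-\mathbf R')(I-\mathbf R)^{-1}$, splitting the sum at $C\log T$ gives
$$|\mathbf R-\mathbf R'|\le C\{(\log T)^5\Delta+1/T\}.$$
Both risk bounds now follow as in B.3. ∎

## Appendix C: Proof of Theorem 2

Until the last paragraph of this appendix, $\mu$, $\sigma^2$, $D$ and $\varepsilon_t=X_t-\lambda_t$ refer to the *latent* process. A dot denotes $\partial/\partial\log\pi$ along $\{P_\pi\}$. With $m_2=\mu^2+HD$, equations (7) and (8) become
$$\dot\mu=-\mu,\qquad -\frac{\dot A}A=\frac\mu D\sum_{j\ge1}Q_jz^j,\qquad\dot\psi=\frac{\mu q(1+\psi)}{m_2}.$$

All latent models on the path satisfy (M1), $\sigma^2\le\mu^2/c$ and $\lambda_t\ge\nu\ge\max(2,c\mu)$. By (6), $\psi\le C$ and $\mu+\psi\mu^2\le D\le\sigma^2\le C(\mu+\psi\mu^2)$. Consequently,

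$$v_t\ge c'\sigma^2,\qquad \lambda_t/v_t\le C\mu/\sigma^2,\qquad v_t/\lambda_t^2\le C\sigma^2/\mu^2.\tag{21}$$

We start the process from $X_t=\mu$ and $\varepsilon_t=0$ for $t\le-n$, and let $n\to\infty$ at the end. The bounds (21) remain valid. By induction, $EX_t=\mu$, $E\varepsilon_t^2\le D$ and $\mathrm{Var}X_t\le\sigma^2$.

### C.1 Forgetting the initial values

**Lemma 3.** *Let $g=g(X_1,\dots,X_T)$ satisfy $|g|\le1$. Let $U_t$, $-n<t\le T$, be martingale differences with $\|U_t\|\le b+Ce^{-c'(t+n)}$. Then*
$$\Big|E\Big(g\sum_tU_t\Big)\Big|\le Cb\sqrt T+o(1)\qquad(n\to\infty),$$
*uniformly in $g$ and in models satisfying the bounds above.*

*Proof.* The terms with $t\ge1$ contribute at most $b\sqrt T+o(1)$, by orthogonality.

The negative binomial Fisher information for $\lambda$ is $1/v$. So two such laws with means $\lambda,\lambda^*\ge\nu$ are within $C|\lambda-\lambda^*|/\sigma$ in total variation. Let $\bar g=E(g\mid X_u,u\le0)$. Coupling the futures of two histories step by step gives
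$$|\bar g(\mathbf X)-\bar g(\mathbf X^*)|\le\frac C\sigma\sum_{u\ge1}\sum_{s\ge u}\phi_s|X_{u-s}-X^*_{u-s}|.$$

If $\mathbf X^*$ results from replacing the input at time $t\le0$, then (13) bounds the expectation of the right side by $C\sum_{u\ge1}h_{u-t}\le Ce^{c't}$. The martingale increment of $g$ at time $t$ obeys this $L^1$ bound. It is also bounded by 2, so its $L^2$ norm is at most $Ce^{c't/2}$. By Cauchy–Schwarz, the terms with $t\le0$ contribute at most $Cb+o(1)$. ∎

### C.2 Two expansions for the negative binomial distribution

Let $p(x\mid\lambda,\psi)$ be the probability mass function, $v=\lambda+\psi\lambda^2$, and $a_k=\prod_{i=0}^{k-1}(1+i\psi)$. By Morris (1982, Section 8), the functions $W_k=(\partial_\lambda^kp)/p$ are orthogonal under $p$, with $EW_k^2=k!\,a_k/v^k$. In particular, $W_1=(x-\lambda)/v$.

For $0\le d\le1$ and $\lambda\ge2$, the likelihood ratio $L(d)=p(x\mid\lambda+d,\psi)/p(x\mid\lambda,\psi)$ equals $\sum_kd^kW_k/k!$. The squared norms of successive terms have ratio at most $\max(1,\psi)/v\le1/2$. Hence the remainders $L^{[k]}(d)=\sum_{i\ge k}d^iW_i/i!$ satisfy

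$$\|L^{[k]}(d)\|\le Cd^kv^{-k/2},\qquad k=1,2,3.\tag{22}$$

We also claim that

$$\partial_\psi\log p=\frac{\lambda^2W_2}{2(1+\psi)}+\chi,\qquad E\chi=0,\qquad E\chi^2\le\frac{2\psi\lambda^4}{v^2}.\tag{23}$$

To see this, let $\mathcal G=E(1+u)^X=(1-\psi\lambda u)^{-1/\psi}$ for $-1\le u\le0$, and put $w=u/(1-\psi\lambda u)$. Then
$$\partial_\lambda^k\mathcal G=a_kw^k\mathcal G,\qquad \partial_\psi\mathcal G=\psi^{-2}\{\psi\lambda w-\log(1+\psi\lambda w)\}\mathcal G.$$
Comparing generating functions gives
$$\partial_\psi\log p=\sum_{k\ge2}\frac{(-1)^k\psi^{k-2}\lambda^k}{ka_k}W_k,$$
provided the series converges in $L^2$. Put $b_k=\prod_{i=2}^{k-1}i\psi/(1+i\psi)$. Since $\psi\lambda^2\le v$, the squared norm of the $k$th term is at most
$$\frac{\lambda^4}{v^2}\,\frac{b_k}{k(1+\psi)}\le\frac{\lambda^4}{v^2}(b_k-b_{k+1}).$$
Summing over $k\ge3$ and using $b_3\le2\psi$ proves convergence and (23). The case $\psi=0$ follows by continuity.

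### C.3 The derivative along the path

Let $p_t$ be the joint mass function of $(X_u)_{-n<u\le t}$. For $-n<u\le t$, define
$$\Lambda_{u,t}=(X_u+1)\,p_t(\mathbf X+\mathbf e_u)/p_t(\mathbf X).$$
An added subscript $t$ on $W_k$, $L$ or $\chi$ means evaluation at $(X_t,\lambda_t)$. The product form of $p_t$ gives

$$\Lambda_{u,u}=X_u-\lambda_u\varepsilon_u/v_u,\qquad\Lambda_{u,t}=\Lambda_{u,t-1}L_t(\phi_{t-u})\quad(t>u).\tag{24}$$

Fix an event for $(Y_1,\dots,Y_T)$, and let $g(\mathbf x)$ be its probability given $\mathbf X=\mathbf x$. Binomial thinning satisfies
$$\dot g(\mathbf x)=\sum_{-n<u\le T}x_u\{g(\mathbf x)-g(\mathbf x-\mathbf e_u)\},$$
where the terms with $u\le0$ are zero. After summation by parts, the derivative of the probability of the event is

$$-E\Big[g\Big\{\sum_u(\Lambda_{u,T}-X_u)-\dot p_T/p_T\Big\}\Big].\tag{25}$$

We use this identity only after integration in $\log\pi$. Fubini's theorem applies because, for fixed $n$, the counts and the score have bounded $L^1$ norms.

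Let $\sum'$ denote summation over $1\le s<t+n$. By (23) and (24), the braces in (25) equal $\sum_tU_t$, with martingale differences

$$U_t=\alpha_tW_{1,t}+\tfrac12\beta_tW_{2,t}+\sum\nolimits'\Lambda_{t-s,t-1}L_t^{[3]}(\phi_s)-\dot\psi\chi_t,\tag{26}$$

where
$$\alpha_t=-\lambda_t+\sum\nolimits'\phi_s\Lambda_{t-s,t-1}-\dot\lambda_t,\qquad\beta_t=\sum\nolimits'\phi_s^2\Lambda_{t-s,t-1}-\frac{\mu q\lambda_t^2}{m_2}.$$
Here $\dot\lambda_t$ is taken with the counts after time $-n$ held fixed. We shall prove that

$$\|U_t\|\le C/\sigma+Ce^{-c'(t+n)}.\tag{27}$$

### C.4 Cancellation of the leading terms

*Bounds on $\Lambda$.* By (21) and (24), $\|\Lambda_{u,u}-X_u\|\le C\mu/\sigma$. By (22),
$$E\Lambda_{u,t}^2\le(1+C\phi_{t-u}^2/\sigma^2)E\Lambda_{u,t-1}^2.$$
Hence $\|\Lambda_{u,t}\|\le C\mu$ and $\|\Lambda_{u,t}-\Lambda_{u,t-1}\|\le C\mu\phi_{t-u}/\sigma$. As $\mu\le\sigma^2$, it follows that $\|\Lambda_{u,t}-\mu\|\le C\sigma$.

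*Linearisation of $\Lambda$.* We have $v_t-D=(\lambda_t-\mu)(1+\psi\lambda_t+\psi\mu)-\psi HD$. So (21) gives
$$E\frac{(v_t-D)^2}{v_t}\le CE\frac{(\lambda_t-\mu)^2v_t}{\lambda_t^2}+C\psi^2\sigma^2\le\frac{C\sigma^4}{\mu^2}.$$
For any function $B$ of $\mathbf X_{<t}$ with $\|B-\mu\|\le C\sigma$, it follows that

$$\Big\|\Big(\frac B{v_t}-\frac\mu D\Big)\varepsilon_t\Big\|^2\le2E\frac{(B-\mu)^2}{v_t}+\frac{2\mu^2}{D^2}E\frac{(v_t-D)^2}{v_t}\le C.\tag{28}$$

Put $J_{u,t}=\sum_{i=0}^{t-u}A_i\varepsilon_{u+i}$. Telescoping (24) yields
$$\begin{aligned}\Lambda_{u,t}-X_u+\frac\mu DJ_{u,t}={}&-\Big(\frac{\lambda_u}{v_u}-\frac\mu D\Big)\varepsilon_u+\sum_{i=1}^{t-u}\phi_i\Big(\frac{\Lambda_{u,u+i-1}}{v_{u+i}}-\frac\mu D\Big)\varepsilon_{u+i}\\&+\sum_{i=1}^{t-u}\Lambda_{u,u+i-1}L^{[2]}_{u+i}(\phi_i).\end{aligned}$$
The first line is bounded by (28), and the last sum has norm at most $C\mu q/\sigma^2\le C$ by (22). Therefore

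$$\|\Lambda_{u,t}-X_u+(\mu/D)J_{u,t}\|\le C.\tag{29}$$

*First term of (26).* Differentiate $\lambda_t=\mu+\sum'\phi_s(X_{t-s}-\mu)$, and use $X_t-\mu=\sum_jh_j\varepsilon_{t-j}$. This gives
$$\dot\lambda_t=-\lambda_t+\sum\nolimits'\phi_sX_{t-s}+\frac\mu D\sum_{j\ge1}Q_j\varepsilon_{t-j}.$$
Since $\sum_{j\ge1}Q_j\varepsilon_{t-j}=-\sum_{s\ge1}\phi_sJ_{t-s,t-1}$, we obtain
$$\alpha_t=\sum\nolimits'\phi_s\Big(\Lambda_{t-s,t-1}-X_{t-s}+\frac\mu DJ_{t-s,t-1}\Big)+\frac\mu D\sum_{s\ge t+n}\phi_sJ_{t-s,t-1}.$$
By (29) and $\|J_{u,t}\|\le2\sigma$, we have $\|\alpha_t\|\le C+C\sigma e^{-c'(t+n)}$. Since $\|\alpha_tW_{1,t}\|\le C\|\alpha_t\|/\sigma$, this term satisfies (27).

*Second term.* Its norm is at most $C\|\beta_t/v_t\|$, and
$$\beta_t=\sum\nolimits'\phi_s^2(\Lambda_{t-s,t-1}-\mu)-\mu\sum_{s\ge t+n}\phi_s^2-\frac{\mu q}{m_2}\{(\lambda_t-\mu)(\lambda_t+\mu)-HD\}.$$
After division by $v_t$, (21) bounds the norms of the three parts by $C/\sigma$, $Ce^{-c'(t+n)}$ and $C/\sigma+C/\mu$. Since $\sigma\le C\mu$, this term also satisfies (27).

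*Remaining terms.* By (22), the third term has norm at most $C\mu/\sigma^3\le C/\sigma$. By (21), (23) and $\dot\psi\le C/\mu$, the squared norm of the fourth is at most $C\psi E\lambda_t^2/\sigma^4\le C/\sigma^2$. This proves (27).

*Conclusion.* Lemma 3 bounds (25) in absolute value by $C\sqrt T/\sigma+o(1)$. We now return to the notation of the theorem, where $\mu$ and $\sigma^2$ describe the reported counts. At reporting probability $p$, the latent variance is $\{\sigma^2-(1-p)\mu\}/p^2$, which is at least $\sigma^2/p$ because $\sigma^2\ge\mu$. Integrating and letting $n\to\infty$ gives
$$\mathrm{TV}_T(P_\pi,P_{\pi'})\le C\int_\pi^{\pi'}\frac{\sqrt{pT}}\sigma\,\frac{dp}p,$$
which is (11). ∎

## Appendix D: Proof of Theorem 3(b)

We use Le Cam's two-point inequality. If a parameter differs by $d$ between two models, every estimator has expected absolute error at least $d(1-\mathrm{TV}_T)/2$ under one of them.

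*First family.* Start from the geometric model with $\pi=1/2$ and $\phi=\kappa=1/10$, so that $H=1/96$. Choose $\nu$ to give $\mu=\mu_*$. Put $D=(\sigma_*^2-\mu_*/2)/(1+H)$ and solve (6) for $\psi$. This gives $\psi>0$ and $\sigma=\sigma_*$.

Along $\{P_\pi:1/2\le\pi\le1\}$ we have $R\le\xi=1/5$ and $\psi\le\sigma_*^2/\mu_*^2\le1$. By (9) and $D\ge\pi\mu$, both $\kappa$ and $\pi\phi$ are non-decreasing. Hence $\kappa\ge1/10$ and $\phi\ge1/20$.

Only the moment condition in (M3) remains to be checked. We have $\|Z_t\|_8\le(8!)^{1/8}<4$ and $\|\mathcal N_t(x)-x\|_8\le C(1+\sqrt x)$. Therefore
$$\|X_t\|_8\le4\|\lambda_t\|_8+C(1+\|\lambda_t\|_8^{1/2}),\qquad\|\lambda_t\|_8\le\nu+\tfrac15\sup_{u<t}\|X_u\|_8.$$
Induction from a zero start and monotone convergence give $\|X_t\|_8\le C\mu$. Since $\|Z_t-1\|_8\le C\sqrt\psi$,
$$\|\varepsilon_t\|_8+\|\zeta_t\|_8\le C(\sqrt\mu+\mu\sqrt\psi)\le C\sigma.$$
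By (4), $\|y_t\|_8\le C\sigma$. These constants are absolute, so the family lies in $\mathcal M$ for small $c$.

Take $\pi'=1/2+a\rho_\pi(\sigma_*)$ with a small absolute constant $a>0$. Theorem 2 gives $\mathrm{TV}_T(P_{1/2},P_{\pi'})\le1/2$, which proves the bound for $\pi$. By (9), the reproductive numbers of these two models differ by at least $c'(\mu_*/\sigma_*^2)\rho_\pi(\sigma_*)$. This gives the second term of $\rho_R$.

*Second family.* Let $k=\lceil\log T\rceil$ and $\theta=a/\sqrt{kT}$. In the starting model, add $\tau\theta$ to each of $\phi_1,\dots,\phi_k$, for $0\le\tau\le1$. Keep $\pi$, $\mu$ and $\psi$ fixed by adjusting $\nu$.

For small $a$ we still have $R\le1/5$, so the moment bound above applies. The weights remain decreasing and $\theta\le ae^{-(k-1)/2}$, so (M1) and (M2) hold. The quantity $H$ increases but stays below $1/16$, so (6) gives $\sigma_*\le\sigma\le2\sigma_*$.

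Start the process at time $-n$ as in Appendix C. Its latent score in $\tau$ has increments
$$\theta\,W_{1,t}\sum_{s=1}^k(X_{t-s}-EX_{t-s}).$$
By (21) and the moving average representation, their norms are at most $C\theta\sqrt k$. The thinning does not depend on $\tau$, so Lemma 3 bounds the total variation distance between the endpoints by $C\theta\sqrt{kT}=Ca\le1/2$. Their reproductive numbers differ by $k\theta=a\sqrt{k/T}$, which gives the first term of $\rho_R$.

The larger of the two lower bounds for $R$ is at least half their sum. ∎

## References

Bracher, J. and Held, L. (2021). A marginal moment matching approach for fitting endemic-epidemic models to underreported disease surveillance counts. *Biometrics* 77, 1202–1214.

Fingold, J. and Slater, J. J. (2026). Sequential importance sampling for thinned count autoregressions via latent Gaussian transformations. arXiv:2608.14898.

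Geary, R. C. (1942). Inherent relations between random variables. *Proceedings of the Royal Irish Academy A* 47, 63–76.

Harremoës, P., Johnson, O. and Kontoyiannis, I. (2010). Thinning, entropy, and the law of thin numbers. *IEEE Transactions on Information Theory* 56, 4228–4244.

Held, L., Höhle, M. and Hofmann, M. (2005). A statistical framework for the analysis of multivariate infectious disease surveillance counts. *Statistical Modelling* 5, 187–199.

Li, M., Dushoff, J., Earn, D. J. D. and Bolker, B. M. (2023). Evaluating undercounts in epidemics: response to Maruotti et al. (2022). *Journal of Medical Virology* 95, e28474.

Morris, C. N. (1982). Natural exponential families with quadratic variance functions. *Annals of Statistics* 10, 65–80.

Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica* 18, 375–389.

Slater, J. J. and Bebeziqi, S. G. (2025). Modelling under-reported data: pitfalls of naïve approaches and a new statistical framework for epidemic curve reconstruction. arXiv:2509.10668.

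Wilting, J. and Priesemann, V. (2018). Inferring collective dynamical states from widely unobserved systems. *Nature Communications* 9, 2325.
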